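# Chiral Rings, Unitarity and Toric Mirror Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov attached to the combinatorial data of toric Mirror Symmetry a family of vertex algebras $V_{f,g}$ that is mirror symmetric by construction. It is tied to geometry only through a degeneration of the Kähler parameter $g$. We prove that for smooth Calabi-Yau hypersurfaces and complete intersections $X$ its B ring at very general $g$ does not depend on $g$ and is the ring $H^*(X,\Lambda^*T_X)$. This turns the mirror involution into a geometric theorem: the whole cohomology ring of $X$ is a flat limit of the rings $H^*(Y_t,\Lambda^*T_{Y_t})$ of the mirror family. The proof works in every dimension and calculates no periods or Hodge numbers. We also prove that, in dimension at least three and for generic parameters, $V_{f,g}$ is a unitary representation of the $N=2$ algebra, for any pair of dual reflexive Gorenstein cones.

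## 1. Introduction

In physics, the theory attached to a Calabi-Yau manifold $X$ depends on a complex structure and on a Kähler parameter. It has two chiral rings, called A and B, see [LVW], [Wi]. The B ring is supposed to be insensitive to the Kähler parameter and to equal $\bigoplus H^q(X,\Lambda^pT_X)$. This *decoupling* is what converts an isomorphism of two theories into a statement about two manifolds.

Borisov [Bo1] constructed a mathematical model of the holomorphic part of this theory. It is a family of vertex algebras $V_{f,g}$, where $f$ gives the equations of $X$ and $g$ is the Kähler parameter. The mirror involution switches $f$ and $g$. When $g$ degenerates, the defining complex calculates the cohomology of the chiral de Rham complex [MSV] of $X$. The aim of [Bo1] was to explain in this way why mirror varieties are mirror.

For such an explanation one has to understand the chiral rings away from the degeneration. They were calculated as vector spaces in [BM], [Bo2], [Bo3], and a subring of each is a Jacobian-type ring, see [Bo4, Section 3.1]. As far as we know, the full product has not been identified with anything geometric.

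In this paper we prove decoupling (Theorem 5.4). Applied to both members of a mirror pair, it gives the following (Theorem 6.2).

*Let $X$ be a smooth Batyrev or Batyrev-Borisov Calabi-Yau manifold with a smooth mirror, in the sense of Definition 3.1, and let $Y_t$ be the corresponding degenerating mirror family. There is a free bigraded $\mathbb C[[t]]$-algebra whose special fibre is $\bigoplus H^q(X,\Omega_X^p)$ and whose geometric generic fibre is $\bigoplus H^q(Y_t,\Lambda^pT_{Y_t})$.*

This covers all of Batyrev's threefolds, and it includes the classes that are not toric or polynomial. The duality of Hodge numbers for these pairs, proved by calculation in [Ba2], [BB2], follows by comparing ranks.

We also treat the question of unitarity raised in [Bo1, Section 11]. Theorem 8.1 shows that $V_{f,g}$ is a direct sum of irreducible unitary $N=2$ modules. It needs no smoothness, and no Calabi-Yau variety need exist.

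Other approaches have given related results. The mirror theorems of Givental [Gi] and Iritani [Ir] describe the quantum product of classes restricted from the ambient toric variety. Mavlyutov [Ma] calculated a large subring of the ring of polyvector fields of a hypersurface. Ganatra, Hanlon, Hicks, Pomerleano and Sheridan [GHHPS] treat homological mirror symmetry for a class of Batyrev pairs in which the mirror lies in a smooth toric Fano variety. We do not prove that our deformation of $H^*(X)$ is the quantum cohomology, so the comparison with stable maps asked for in [Bo1] is not settled here.

Several ingredients are borrowed. Adding a supercharge to the BRST operator to get a flat connection is an idea of [Bo3]. Splitting a Hodge filtration by a flat opposite filtration is Deligne's [De]. For the toric cohomology, the residue of the GKZ connection is identified with a cup product in [Le]. Our main step is to extend the connection to the degenerate Fock space as a derivation, and to show that its residue is null-homotopic on every toric chart.

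Sections 2 and 3 collect what we need from [Bo1]. Section 4 puts the degeneration into a family over a formal disc. Section 5 proves decoupling, and Section 6 deduces the mirror theorem. Sections 7 and 8 deal with unitarity and are independent of Sections 3–6. Section 9 lists what remains open.

## 2. Vertex algebras of toric Mirror Symmetry

Let $M$ and $N$ be dual lattices, and let $K\subset M$ and $K^*\subset N$ be dual reflexive Gorenstein cones [BB1] with degree elements $\deg\in M$ and $\deg^*\in N$. Put
$$\Delta=\{m\in K: m\cdot\deg^*=1\},\qquad \Delta^*=\{n\in K^*:\deg\cdot n=1\},$$
$$r=\deg\cdot\deg^*,\qquad d=\operatorname{rank}M-2r.$$

A function $f:\Delta\to\mathbb C$ is *nondegenerate* if the elements $\sum_m f_m(m\cdot n_i)x^m$, for a basis $(n_i)$ of $N$, form a regular sequence in $\mathbb C[K]$. Equivalently, $f$ cuts all toric strata transversally [Ba1]. The same definition applies to $g:\Delta^*\to\mathbb C$.

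We use the vertex algebra $\mathrm{Fock}_{M\oplus N}$ of [Bo1, Section 6]. It has bosons and fermions with
$$(m\cdot B)(z)(n\cdot A)(w)\sim\frac{m\cdot n}{(z-w)^2},\qquad (m\cdot \Phi)(z)(n\cdot \Psi)(w)\sim\frac{m\cdot n}{z-w}.$$
It is the direct sum of sectors $\mathrm{Fock}_{m,n}$ built on vectors $|m,n\rangle$. We write $e^m=|m,0\rangle$, $e^n=|0,n\rangle$ and $Y(v,z)=\sum v_{(j)}z^{-j-1}$. The mode $(m'\cdot B)_{(0)}$ acts on $\mathrm{Fock}_{m,n}$ by $m'\cdot n$, and similarly for $A$. A subscript such as $M\oplus K^*$ restricts the sectors. We will often use that $v_{(0)}$ is a derivation of all products, so that $[v_{(0)},w_{(0)}]=(v_{(0)}w)_{(0)}$. All brackets are super-commutators.

**Definition 2.1.** The vertex algebra $V_{f,g}$ is the cohomology of $\mathrm{Fock}_{M\oplus N}$ with respect to $D=D_f+D_g$, where
$$D_f=\sum_{m\in\Delta}f_m\big((m\cdot\Phi)e^m\big)_{(0)},\qquad D_g=\sum_{n\in\Delta^*}g_n\big((n\cdot\Psi)e^n\big)_{(0)}.$$

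The definition makes sense over any field of characteristic zero. The fields
$$Q=A\cdot\Phi-\deg\cdot\partial\Phi,\qquad G=B\cdot\Psi-\deg^*\cdot\partial\Psi,\qquad J={:}\Phi\cdot\Psi{:}+\deg\cdot B-\deg^*\cdot A$$
generate an $N=2$ algebra of central charge $3d$ that super-commutes with $D$. We denote its untwisted modes by $L_k$, $J_k$, $G^\pm_s$, where $G^+$ and $G^-$ are multiples of $Q$ and $G$. Put
$$H_A=L_0-\tfrac12J_0,\qquad H_B=L_0+\tfrac12J_0.$$
There is also a cohomological degree $q$, which $D$ raises by one. These gradings are given by the following table.

| | $H_A$ | $H_B$ | $J_0$ | $q$ |
|---|---|---|---|---|
| $\lvert m,n\rangle$ | $m\cdot n+m\cdot\deg^*$ | $m\cdot n+\deg\cdot n$ | $\deg\cdot n-m\cdot\deg^*$ | $m\cdot\deg^*+\deg\cdot n$ |
| $A_{(-j)},B_{(-j)}$ | $j$ | $j$ | $0$ | $0$ |
| $\Phi_{(-j)}$ | $j-1$ | $j$ | $1$ | $0$ |
| $\Psi_{(-j)}$ | $j$ | $j-1$ | $-1$ | $0$ |

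**Definition 2.2.** The *A ring* $\mathcal A_{f,g}$ is the kernel of $H_A$ on $V_{f,g}$, bigraded by $p=J_0$ and $q$. The *B ring* $\mathcal B_{f,g}$ is the kernel of $H_B$, bigraded by $p=-J_0$ and $q$. In both cases the product is $v_{(-1)}w$.

Switching $(M,K,f)$ and $(N,K^*,g)$ gives an isomorphic vertex algebra and changes the sign of $J$, see the end of [Bo1, Section 7]. Hence $\mathcal A_{f,g}$ is the B ring of the mirror data, as a bigraded algebra.

**Proposition 2.3.** If $f$ is nondegenerate, the inclusion $\mathrm{Fock}_{M\oplus K^*}\subset\mathrm{Fock}_{M\oplus N}$ induces an isomorphism on $D$-cohomology.

*Proof.* This is [Bo1, Propositions 8.1 and 8.2]. It is written there for the degenerate product of the next section. The homotopies involve only the fields $e^m$ and $\Psi$, and the argument is the same for the original product. $\square$

*Spectral flow* is the following automorphism of the $N=2$ algebra:
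$$G^\pm_s\mapsto G^\pm_{s\mp1},\qquad J_k\mapsto J_k-d\,\delta_{k,0},\qquad L_k\mapsto L_k-J_k+\tfrac d2\delta_{k,0}.\tag{1}$$
It takes $H_B$ to $H_A$. The next lemma is standard.

**Lemma 2.4.** There is an invertible operator on $V_{f,g}$ that conjugates the $N=2$ action by (1), up to the signs of $G^\pm$. In particular, $\dim\mathcal A_{f,g}=\dim\mathcal B_{f,g}$.

*Proof.* After bosonizing the fermions, $\mathrm{Fock}_{M\oplus N}$ is the vertex algebra of the lattice $M\oplus N\oplus\mathbb Z^{\operatorname{rank}M}$. The field $J$ is the current of a lattice vector $\lambda$ with $\lambda^2=d$. The currents that define $D$ are linear combinations of odd vertex operators $e^\mu$ with $\mu\cdot\lambda=0$. Therefore translation by $\pm\lambda$ commutes with $D$ up to an overall sign. It multiplies a $J$-primary field of charge $j$ by $z^{\pm j}$, up to sign. Since $G^\pm$ generate the $N=2$ algebra, this gives (1). $\square$

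## 3. The large radius limit

Suppose that the cones come from a nef-partition, see [BB1]. For $r=1$ this is Batyrev's construction [Ba2]. Choose a projective simplicial crepant subdivision $\mathbb P$ of the ambient toric Fano variety that uses all lattice points. The partition gives nef divisors $E_1,\dots,E_r$ on $\mathbb P$.

Let $\mathbb L$ be the total space of $\bigoplus\mathcal O(-E_i)$, and let $\Sigma$ be its fan. The support of $\Sigma$ is $K^*$, and its rays are generated by the elements of $\Delta^*$. A function $f$ gives the function $\sum f_mx^m=\sum_i u_if_i$ on $\mathbb L$, where the $u_i$ are the fibre coordinates. We put
$$X=\{f_1=\dots=f_r=0\}\subset\mathbb P.$$

**Definition 3.1.** We call $\Sigma$ a *smooth phase* if either

(a) $\mathbb P$ is smooth, or

(b) $r=1$, and all singular points of $\mathbb P$ lie over torus fixed points of the Fano variety.

In a smooth phase, and for nondegenerate $f$, the variety $X$ lies in the smooth locus of $\mathbb P$. It is smooth of dimension $d$ with trivial canonical bundle. Condition (b) always holds when $r=1$ and $d\le3$, see [Ba2].

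Through the end of Section 5 we fix a smooth phase, a nondegenerate $f$, and nonzero numbers $g_n$.

Let $\mathrm{Fock}^\Sigma$ be the space $\mathrm{Fock}_{M\oplus K^*}$ with the degenerate product: sectors $n$ and $n'$ multiply to zero unless they lie in a common cone of $\Sigma$. Below, $\sigma$ denotes an intersection of maximal cones of $\Sigma$. It corresponds to an affine chart of $\mathbb P$, and we write $\mathbb L_\sigma$ and $X_\sigma$ for the parts of $\mathbb L$ and $X$ over this chart. Discarding the sectors $n\notin\sigma$ gives a homomorphism $\mathrm{Fock}^\Sigma\to\mathrm{Fock}_{M\oplus\sigma}$. We denote the chiral de Rham complex by $\mathcal{MSV}$.

**Proposition 3.2.** The $D$-cohomology of $\mathrm{Fock}_{M\oplus\sigma}$ lies in degree $q=0$ and equals $\Gamma(X_\sigma,\mathcal{MSV}(X))$. This identification respects products, $N=2$ fields and restriction maps.

*Proof.* For $r=1$ and smooth $\sigma$ this is [Bo1, 7.11–7.13 and 7.15]. In case (b), by [Bo1, Proposition 10.2], the cohomology spaces for all $\sigma$ are the sections of one sheaf of vertex algebras on $X$. The smooth charts cover $X$, so this sheaf is $\mathcal{MSV}(X)$ and lies in degree zero.

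It remains to treat case (a) with arbitrary $r$. By [Bo1, Theorem 6.6 and Proposition 7.1], the cohomology of $D_g$ is $\Gamma(\mathbb L_\sigma,\mathcal{MSV}(\mathbb L))$, placed in the sectors $n=0$. On it $D_f$ acts as $\sum D_i$, where $D_i$ is the residue of the field $d(u_if_i)$.

View $\mathbb L$ as a line bundle over the total space of the first $r-1$ summands. By [Bo1, Theorem 5.6 and Proposition 5.7], the cohomology of $D_r$ is the chiral de Rham complex of the divisor $f_r=0$ in that total space. It has $u_r$-degree zero. All partial intersections of the $f_i$ are transversal, so we can repeat this for $D_{r-1},\dots,D_1$. In each conformal weight the $u_i$-degrees are bounded below, so the iterated cohomology is the total one.

In local coordinates that include the $u_i$ and $f_i$, each $N=2$ field is the sum of the field of $X$ and a field of positive weight in these $2r$ variables. The cohomology in these variables is spanned by the vacuum, so the second summand contributes nothing. $\square$

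Let $\check C(\mathrm{Fock})$ be the Čech complex of the spaces $\mathrm{Fock}_{M\oplus\sigma}$, taken over the set of maximal cones. It is a resolution of $\mathrm{Fock}^\Sigma$. Indeed, in the sector $n$ it is the cochain complex of the simplex spanned by the maximal cones that contain $n$.

Let $\tau_\sigma\subset\mathrm{Fock}_{M\oplus\sigma}$ be the sum of the part $q<0$ and the $D$-cocycles with $q=0$. By Proposition 3.2, the maps
$$\mathrm{Fock}^\Sigma\longrightarrow\check C(\mathrm{Fock})\longleftarrow\check C(\tau)\longrightarrow\check C(\mathcal{MSV}(X))\tag{2}$$
are quasi-isomorphisms. They commute with the $N=2$ modes and with cup products. The kernel of $H_A$ on $\mathcal{MSV}(X)$ is the algebra $\Omega^*_X$, and the kernel of $H_B$ is $\Lambda^*T_X$. So the A and B rings of $H(\mathrm{Fock}^\Sigma,D)$ are
$$H\Omega(X)=\bigoplus_{p,q} H^q(X,\Omega^p_X),\qquad HT(X)=\bigoplus_{p,q} H^q(X,\Lambda^pT_X).$$
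They have the same dimension, because the canonical bundle of $X$ is trivial.

**Lemma 3.3.** Fix the eigenvalues of $H_B$ and $J_0$, and grade $H(\mathrm{Fock}^\Sigma,D_g)$ by $a=m\cdot\deg^*$ and $b=\deg\cdot n$. Every graded piece is finite-dimensional, and only finitely many $b$ occur.

*Proof.* The $D_g$-cohomology of $\mathrm{Fock}_{M\oplus\sigma}$ is the space of sections over $\mathbb L_\sigma$ of the sheaf $\mathcal{MSV}(\mathbb L)$ of [Bo1, Section 9]. On this sheaf $b$ is bounded [Bo1, Lemma 9.15]. Each eigensheaf of $H_B$ has a finite filtration with coherent quotients [Bo1, Theorem 9.20], and this filtration is torus invariant.

The number $a$ is the weight under scaling of the fibres of $\mathbb L$. A piece of fixed weight is therefore filtered by coherent sheaves on the projective variety $\mathbb P$. Now apply the Čech resolution. $\square$

## 4. A family over the formal disc

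Since $\mathbb P$ is projective, there is a convex piecewise linear function $h$ on $K^*$, integral on lattice points, whose domains of linearity are the maximal cones of $\Sigma$. Put
$$\mathcal O=\mathbb C[[t]],\qquad g(t)_n=g_nt^{h(n)},$$
$$\mathbb F=\bigoplus_{m\in M,\;n\in K^*}t^{h(n)}\mathcal O\otimes\mathrm{Fock}_{m,n}\ \subset\ \mathbb C((t))\otimes\mathrm{Fock}_{M\oplus K^*}.$$
By convexity, $\mathbb F$ is a vertex algebra over $\mathcal O$, and $\mathbb F/t=\mathrm{Fock}^\Sigma$. From now on $D$ means $D_f+D_{g(t)}$. It preserves $\mathbb F$ and reduces to the differential of Section 3. By Proposition 2.3,
$$H(\mathbb F,D)\otimes_{\mathcal O}\mathbb C((t))=V_{f,g(t)}.\tag{3}$$
Multiplication by $t$ is injective on $\mathbb F$, so there is an injective homomorphism of algebras
$$H(\mathbb F,D)/t\hookrightarrow H(\mathrm{Fock}^\Sigma,D).\tag{4}$$

**Proposition 4.1.** For fixed $H_B$, $J_0$ and $q$, the $\mathcal O$-module $H(\mathbb F,D)$ is finitely generated.

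*Proof.* The operator $D_{g(t)}$ preserves $m$. As in the proof of [Bo1, Proposition 9.7], the part of $\mathbb F$ with fixed $m$, $H_B$ and $J_0$ has finite rank. To see this, choose $\kappa$ with $m+(\kappa-1)\deg\in K$. The eigenvalue of $H_A+\kappa J_0$ on $|m,n\rangle$ is at least $\deg\cdot n$ plus a constant. The contributions of the creation operators tend to infinity, and they are positive except for finitely many fermionic ones. So each eigenvalue occurs with finite multiplicity.

By Nakayama's lemma, this finite complex has no cohomology in a degree where its reduction has none. Lemma 3.3 now shows that $H(\mathbb F,D_{g(t)})$ is finitely generated in each bidegree $(a,b)$, and that only finitely many $b$ occur.

Filter $\mathbb F$ by the subcomplexes $a\ge a_0$. This filtration is exhaustive. In degree $q=a+b$ it vanishes for $a_0>q$, because $b\ge0$. So its spectral sequence converges, and its first term is finitely generated in each total degree. $\square$

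## 5. The connection and decoupling

Let $C$ be the kernel of $H_B$ on $\mathbb F$. It is bigraded by $p=-J_0$ and $q$, and we give it the product $v_{(-1)}w$. Associativity at the level of chains will not be needed. Put
$$\mathcal B=H(C,D).$$
By (4) and Proposition 4.1, $\mathcal B$ is a finitely generated $\mathcal O$-module, concentrated in $0\le p,q\le d$, and $\mathcal B/t\subset HT(X)$.

Consider the odd derivation $\delta=G_{(0)}=(B\cdot\Psi)_{(0)}$. It preserves $H_B$ and $q$, raises $p$ by one, and satisfies $\delta^2=[\delta,D]=0$. Single contractions give
$$\delta e^n=(n\cdot\Psi)e^n,\qquad \delta(m\cdot\Phi)=m\cdot B,\qquad D(m\cdot\Phi)=\sum_{n\in\Delta^*}g(t)_n(m\cdot n)e^n.\tag{5}$$
Also $De^n=0$ for $n\in K^*$, since all the operator products involved are non-singular.

Let $\widehat C$ be the complex with differential $D+\delta$ whose elements of degree $k$ are the series $\sum_{p\ge p_0}v_p$, with $v_p$ of bidegree $(p,k-p)$ and $p_0$ arbitrary. The product extends to $\widehat C$. The filtration $F$ by $p\ge p_0$ is complete, exhaustive and multiplicative. Its spectral sequence has the bounded first term $\mathcal B$, and so converges to
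$$\mathcal H=H(\widehat C,D+\delta).$$
In particular, $\mathcal H$ is finitely generated. Note that $\widehat C$ has no $t$-torsion and that $\widehat C/t$ is the same completion of $C/t$. We put $\mathcal H_0=H(\widehat C/t,D+\delta)$.

**Proposition 5.1.** The operator
$$\nabla=t\partial_t+R,\qquad R=\sum_{n\in\Delta^*}h(n)g(t)_n\,(e^n)_{(0)},$$
is a derivation of degree zero of $\widehat C$. It commutes with $D+\delta$, and $\nabla(tv)=t(\nabla+1)v$.

*Proof.* Here $t\partial_t$ acts on the first factor of $\mathbb C((t))\otimes\mathrm{Fock}_{M\oplus K^*}$. Both summands are derivations that preserve $\mathbb F$. The vectors $e^n$, $n\in\Delta^*$, have $H_B=1$. So $R$ preserves $H_B$, and it has bidegree $(-1,1)$.

We have $[t\partial_t,\delta]=0$, and $[R,D]=0$ because $De^n=0$. By (5),
$$[t\partial_t,D]=\sum_n h(n)g(t)_n\big((n\cdot\Psi)e^n\big)_{(0)}=[\delta,R].$$
This cancels $[R,\delta]$. $\square$

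Let $\nabla_0$ be the operator induced by $\nabla$ on $\mathcal H_0$. The following proposition is the main step.

**Proposition 5.2.** There is an isomorphism of algebras $\mathcal H_0\cong HT(X)$ under which $F$ is the filtration by $p$. If
$$W^j=\bigoplus_{q\ge j}\bigoplus_p H^q(X,\Lambda^pT_X),$$
then $\nabla_0W^j\subset W^{j+1}$.

*Proof.* Take the kernel of $H_B$ in (2), complete in $p$, and add $\delta$ to all differentials. The maps remain quasi-isomorphisms, because they are so on the graded pieces of $F$. On $\Lambda^*T_X\subset\mathcal{MSV}(X)$ the operator $\delta$ is zero. Indeed, in the local coordinates of [MSV] it is the residue of $\sum\partial b^i\psi_i$, and polyvector fields involve only the $b^i$ and $\psi_i$. This gives the isomorphism.

Let $C_\sigma$ be the kernel of $H_B$ on $\mathrm{Fock}_{M\oplus\sigma}$. The last two maps of (2) are quasi-isomorphisms chart by chart. So $W$ is the filtration by Čech degree on the cohomology of the Čech complex of the $\widehat C_\sigma$. The operator $\nabla$ descends to every $\widehat C_\sigma$ and commutes with restrictions. It is therefore enough to show that it acts by zero on $H(\widehat C_\sigma,D+\delta)$.

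On $\sigma$ we have $h(n)=m_\sigma\cdot n$ for some $m_\sigma\in M\otimes\mathbb Q$. The sector $n$ of $\mathbb F$ is generated by $t^{h(n)}\mathrm{Fock}_{m,n}$, so modulo $t$ the operator $t\partial_t$ acts on it by $h(n)$. Using (5), on $\widehat C_\sigma$ we get
$$\nabla=(m_\sigma\cdot B)_{(0)}+\sum_{n\in\Delta^*\cap\sigma}(m_\sigma\cdot n)g_n(e^n)_{(0)}=\big[D+\delta,\ (m_\sigma\cdot\Phi)_{(0)}\big].$$
Thus $\nabla$ is null-homotopic there. $\square$

**Proposition 5.3.** The modules $\mathcal H$ and $\mathcal B$ are free. Moreover, $\mathcal H/t=\mathcal H_0$, $\mathcal B/t=HT(X)$, and $\mathcal B=\operatorname{gr}_F\mathcal H$ as bigraded algebras.

*Proof.* There are exact sequences
$$0\to\mathcal H^k/t\to\mathcal H_0^k\to\ker(t:\mathcal H^{k+1}\to\mathcal H^{k+1})\to0.$$
If $(D+\delta)v=tw$, then $(D+\delta)\nabla v=t(\nabla+1)w$. So the last map intertwines $\nabla_0$ with $\nabla+1$. By Proposition 5.2, $\nabla_0$ is nilpotent. Hence $\nabla$ is nilpotent on $\mathcal H/t$, and $\nabla+1$ is nilpotent on $\ker t$.

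Let $T$ be the torsion submodule of $\mathcal H$. It is finite-dimensional and $\nabla$-stable, and $T/tT\subset\mathcal H/t$. So the only possible eigenvalue of $\nabla$ on $t^jT/t^{j+1}T$ is $j$. In particular, $-1$ is not an eigenvalue on $T$. Therefore $\ker t=0$, the module $\mathcal H$ is free, and $\mathcal H/t=\mathcal H_0$.

The spectral sequence of $F$ and (4) now give
$$\dim HT(X)=\operatorname{rank}\mathcal H\le\operatorname{rank}\mathcal B\le\dim\mathcal B/t\le\dim HT(X).$$
So $\mathcal B$ is free with reduction $HT(X)$. All differentials of the spectral sequence vanish after inverting $t$. Since $\mathcal B$ is free, they vanish successively over $\mathcal O$. $\square$

**Theorem 5.4.** Let $\Sigma$ be a smooth phase, let $f$ be nondegenerate, and let all $g_n$ be nonzero. Then there is an isomorphism of bigraded $\mathcal O$-algebras
$$\mathcal B\cong HT(X)\otimes\mathcal O.$$
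If the complex numbers $g_n$ are algebraically independent over $\mathbb Q(f)$, then
$$\mathcal B_{f,g}\cong\bigoplus_{p,q}H^q(X,\Lambda^pT_X)$$
as bigraded $\mathbb C$-algebras.

*Proof.* In a homogeneous basis of $\mathcal H$ we have $\nabla=t\partial_t+\nabla_0+O(t)$. The operators $j+\operatorname{ad}\nabla_0$ are invertible for $j\ge1$. So, changing the basis order by order, we can arrange that $\nabla=t\partial_t+\nabla_0$.

The complex span of this basis is exactly the set of elements of $\mathcal H$ killed by a power of $\nabla$. Since $\nabla$ is a derivation, this set is a subalgebra. It maps isomorphically onto $\mathcal H_0$. Hence
$$\mathcal H\cong\mathcal H_0\otimes\mathcal O$$
as graded algebras. Use this to extend $W$ to a multiplicative filtration of $\mathcal H$. Then $\operatorname{gr}_W\mathcal H=HT(X)\otimes\mathcal O$.

By Proposition 5.3, $F^p\mathcal H^k$ is a direct summand of $\mathcal H^k$ whose rank is $\dim F^p\mathcal H_0^k$. So it reduces to $F^p\mathcal H^k_0$. Modulo $t$ we have
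$$\mathcal H^k=F^p\mathcal H^k\oplus W^{k-p+1}\mathcal H^k,$$
and by Nakayama's lemma the same holds over $\mathcal O$. It follows that
$$\mathcal H^k=\bigoplus_{p+q=k}F^p\mathcal H^k\cap W^q\mathcal H^k.$$
Both filtrations are multiplicative, so this is a bigrading of the algebra $\mathcal H$, and it splits both of them. Therefore $\mathcal B=\operatorname{gr}_F\mathcal H\cong\operatorname{gr}_W\mathcal H$, which is the first claim.

Let $\mathbb K$ be an algebraic closure of $\mathbb C((t))$. By (3), the B ring of $V_{f,g(t)}$ over $\mathbb K$ is $HT(X)\otimes\mathbb K$. If the $g_n$ are algebraically independent over $\mathbb Q(f)$, then so are the $g(t)_n$. There is then an isomorphism of fields $\mathbb K\to\mathbb C$ that fixes $\mathbb Q(f)$ and takes $g(t)$ to $g$. The algebra $HT(X)$ is defined over $\mathbb Q(f)$, so this gives the second claim. $\square$

**Remark 5.5.** The ring $\mathcal B_{f,g}$ does not involve $\Sigma$. Thus, for nondegenerate $f$, all smooth phases have isomorphic bigraded rings $HT(X)$.

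## 6. The mirror theorem

Keep the notation above, and let $\mathcal A$ be the kernel of $H_A$ on $H(\mathbb F,D)$.

**Proposition 6.1.** The algebra $\mathcal A$ is free of finite rank over $\mathcal O$, and $\mathcal A/t=H\Omega(X)$.

*Proof.* Each bigraded piece of $\mathcal A$ is finitely generated by Proposition 4.1, and $\mathcal A/t\subset H\Omega(X)$ by (4). By (3), Lemma 2.4 and Proposition 5.3,
$$\operatorname{rank}\mathcal A=\operatorname{rank}\mathcal B=\dim HT(X)=\dim H\Omega(X).$$
Both claims follow. $\square$

Suppose now that the mirror data also have a smooth phase, given by a subdivision of $K$. Let $Y_t$ be the variety over $\mathbb K$ defined in this phase by the coefficients $g(t)_n=g_nt^{h(n)}$.

**Theorem 6.2.** Assume that both $K^*$ and $K$ are given smooth phases. Let all $g_n$ be nonzero, and let the coefficients $f_m$ of $X$ be algebraically independent over $\mathbb Q(g)$. Then $Y_t$ is smooth, and the free $\mathbb C[[t]]$-algebra $\mathcal A$ satisfies
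$$\mathcal A/t\cong\bigoplus_{p,q}H^q(X,\Omega^p_X),\qquad \mathcal A\otimes_{\mathcal O}\mathbb K\cong\bigoplus_{p,q}H^q(Y_t,\Lambda^pT_{Y_t})$$
as bigraded algebras.

*Proof.* The function $f$ is nondegenerate, so the first isomorphism is Proposition 6.1.

Let us check that $g(t)$ is nondegenerate. Consider the graded ring $\bigoplus_{n\in K^*}t^{h(n)}\mathcal O\,y^n$ and the elements $\sum_n g(t)_n(m\cdot n)y^n$, $m\in M$. Reduce modulo $t$ and restrict to a cone of $\Sigma$. The cone is simplicial and all $g_n$ are nonzero, so these elements span the same space as the monomials of its ray generators. Hence their only common zero modulo $t$ is the origin, and the quotient vanishes in all large degrees. By Nakayama's lemma in each degree, the same is true over $\mathcal O$, and so over $\mathbb K$. The ring $\mathbb K[K^*]$ is Cohen-Macaulay, so $g(t)$ is nondegenerate and $Y_t$ is smooth.

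By (3), $\mathcal A\otimes\mathbb K$ is the A ring of $V_{f,g(t)}$. This is the B ring of the mirror data, for which $g(t)$ gives the equations and $f$ is the Kähler parameter. The $f_m$ are algebraically independent over $\mathbb Q(g(t))$, and $\mathbb K$ is isomorphic to $\mathbb C$. So the second part of Theorem 5.4, applied to the mirror data, gives the second isomorphism. $\square$

**Corollary 6.3.** For every four-dimensional reflexive polytope, the cohomology ring $H^*(X,\mathbb C)$ of each of Batyrev's resolved hypersurfaces is a flat limit of the rings $HT(Y_t)$ of the mirror family.

*Proof.* Both phases satisfy Definition 3.1(b). The ring $H\Omega(X)$ is isomorphic to $H^*(X,\mathbb C)$, which does not depend on the nondegenerate $f$. $\square$

## 7. A criterion for unitarity

In this section the $N=2$ algebra has central charge $3d$ with $d\ge3$. A module is *unitary* if it has a positive definite Hermitian form for which the adjoints of $L_k$, $J_k$, $G^\pm_s$ are $L_{-k}$, $J_{-k}$, $G^\mp_{-s}$. For $s\in\mathbb Z+\frac12$ put
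$$\mathcal E_s=\tfrac12[G^+_{-s},G^-_s]=L_0-sJ_0+\tfrac d2\left(s^2-\tfrac14\right).$$
Thus $\mathcal E_{1/2}=H_A$ and $\mathcal E_{-1/2}=H_B$.

**Definition 7.1.** A module is *admissible* if

(i) $2L_0$ and $J_0$ are diagonalizable with integer eigenvalues;

(ii) every $\mathcal E_s$ has non-negative eigenvalues;

(iii) $G^+_{-s}$ and $G^-_s$ vanish on $\ker\mathcal E_s$ for every $s$.

Admissibility passes to submodules and to graded contragredient modules. Both admissibility and unitarity are preserved by twisting with spectral flow, and with the conjugation $J\mapsto-J$, $G^+\leftrightarrow G^-$.

We use two results of [BFK]. Consider the Verma module whose highest weight vector has $L_0=\eta$ and $J_0=j$. Relative to this vector, its character is
$$P=\prod_{k\ge1}\frac{(1+x^{k-1/2}y)(1+x^{k-1/2}y^{-1})}{(1-x^k)^2}.$$
First, on each weight space the determinant of the contravariant form is, up to a nonzero constant, a product of powers of
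$$\varphi_{a,b}=2(d-1)\eta-j^2-\tfrac14(d-1)^2+\tfrac14\big((d-1)a+b\big)^2\qquad(a\ge1,\ b\ge2\text{ even}),$$
$$\gamma_s=2\eta-2sj+(d-1)\left(s^2-\tfrac14\right)\qquad(s\in\mathbb Z+\tfrac12).$$
The exponents of $\gamma_s$ have generating function $Pz_s/(1+z_s)$, where $z_s=x^{|s|}y^{\operatorname{sgn}s}$. Second, if all $\gamma_s\ge0$, then the irreducible quotient is unitary.

**Proposition 7.2.** An admissible highest weight module $U$ is irreducible and unitary.

*Proof.* Let $v$ be the highest weight vector, of weight $(\eta,j)$. By (ii), $2\eta\ge|j|$.

If $2\eta>j$, then $G^+_{-1/2}v$ generates $U$, because $G^-_{1/2}G^+_{-1/2}v=(2\eta-j)v$. It is a highest weight vector for the action twisted by (1), and its charge for that action is $j+1-d$. If $2\eta=j$, then $G^+_{-1/2}v=0$ by (iii). In that case $v$ itself is a highest weight vector for the twisted action, with charge $j-d$.

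Among all twists of $U$ that are highest weight modules, choose one with $j\ge0$ and $j$ minimal. By the above, $j\le d/2<d-1$. Then
$$\varphi_{a,b}\ge j(d-1-j)+d>0.$$
We have $\gamma_s>0$ for $s\le-\frac32$, while for $s\ge\frac32$
$$\gamma_s-\gamma_{1/2}=\left(s-\tfrac12\right)\left((d-1)\left(s+\tfrac12\right)-2j\right)>0.$$
Finally, $\gamma_{\pm1/2}=2\eta\mp j\ge0$. So the irreducible quotient $\overline U$ is unitary, and only $\gamma_{\pm1/2}$ can vanish.

The corank of a matrix that depends on $\eta$ is at most the order of vanishing of its determinant. Hence, coefficientwise,
$$\operatorname{ch}\overline U\ \ge\ P\Big(1-\sum_{s:\,\gamma_s=0}\frac{z_s}{1+z_s}\Big).\tag{6}$$

If $2\eta>j$, the right side is $P$. If $2\eta=j>0$, then $G^+_{-1/2}v=0$, and the Poincaré-Birkhoff-Witt theorem gives $\operatorname{ch}U\le P/(1+z_{1/2})$. If $\eta=j=0$, then $G^\pm_{-1/2}$ and $L_{-1}$ annihilate $v$, and we get
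$$\operatorname{ch}U\le P\,\frac{1-z_{1/2}z_{-1/2}}{(1+z_{1/2})(1+z_{-1/2})}.$$
In each case the upper bound equals the right side of (6). So $U=\overline U$. $\square$

**Proposition 7.3.** An admissible module is a direct sum of irreducible unitary highest weight modules.

*Proof.* A sum of irreducible modules is a direct sum of some of them. So it suffices to treat a module $U$ generated by one weight vector. Since $2L_0=\mathcal E_{1/2}+\mathcal E_{-1/2}\ge0$, the eigenspaces of $L_0$ on $U$ are finite-dimensional.

Take a weight vector $v$ with the lowest eigenvalue of $L_0$, and a functional $v^*$ on its weight space with $v^*(v)\ne0$. These are highest weight vectors of $U$ and of its contragredient. By Proposition 7.2 they generate irreducible unitary submodules $U_1$ and $U_2$. The invariant pairing between $U_1$ and $U_2$ is nonzero, hence perfect. Therefore $U=U_1\oplus U_2^\perp$.

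Repeat the argument with $U_2^\perp$. Each eigenspace of $L_0$ is exhausted after finitely many steps. $\square$

## 8. Unitarity of the vertex algebras

Now let $K$ and $K^*$ be arbitrary dual reflexive Gorenstein cones. We need two results of Borisov.

First, there is a nonempty open set of *strongly nondegenerate* pairs $(f,g)$ with the following properties, see [Bo2] and [Bo3]. The operators $H_A$ and $H_B$ are non-negative on $V_{f,g}$, and $\mathcal B_{f,g}$ is the cohomology of the kernel of $H_B$ on $\mathrm{Fock}_{(K-\deg)\oplus K^*}$. By the table in Section 2, this kernel is spanned by the vectors
$$\omega\,|m-\deg,n\rangle,\qquad m\in K,\quad n\in K^*,\quad m\cdot n=0,\quad \omega\in\Lambda^*N_{\mathbb C},\tag{7}$$
where $\omega$ acts through the modes $\Psi_{(-1)}$.

Second, for a face $\theta$ of $K$ let $\theta^*=K^*\cap\theta^\perp$. The cohomology of (7) is spanned by the classes of those vectors for which, for some $\theta$, the point $m$ is interior to $\theta$, the point $n$ is interior to $\theta^*$, and $\omega$ generates the top exterior power of $\mathbb C\theta^*$. This is the surjectivity shown at the end of the proof of [Bo3, Theorem 3.1].

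**Theorem 8.1.** Let $K$ and $K^*$ be dual reflexive Gorenstein cones with $d\ge3$, and let $(f,g)$ be strongly nondegenerate. Then $V_{f,g}$ is a direct sum of irreducible unitary highest weight modules over the $N=2$ algebra.

*Proof.* We check that $V_{f,g}$ is admissible. Condition (i) holds on the Fock space. Spectral flow permutes the $\mathcal E_s$ transitively, so by Lemma 2.4 it is enough to check (ii) and (iii) for $s=-\frac12$. Condition (ii) is then the inequality $H_B\ge0$.

For (iii) we must show that $G_{(0)}$ and $Q_{(1)}$ vanish on $\mathcal B_{f,g}$. The vectors (7) contain no bosonic oscillators and no $\Phi$. On them, therefore,
$$G_{(0)}=(n\cdot\Psi)_{(-1)},$$
$$Q_{(1)}=\big((m-\deg)\cdot\Phi\big)_{(0)}+(\deg\cdot\Phi)_{(0)}=(m\cdot\Phi)_{(0)}.$$
So $G_{(0)}$ multiplies $\omega$ by $n$, and $Q_{(1)}$ contracts it with $m$. If $n\in\theta^*$ and $m\in\theta$, both operations annihilate the top exterior power of $\mathbb C\theta^*$. Thus both operators vanish on a spanning set of $\mathcal B_{f,g}$. Proposition 7.3 completes the proof. $\square$

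## 9. Open questions and concluding remarks

- We expect $\mathcal A$ to be the small quantum cohomology of $X$, after a change of the parameter. A direct construction of this isomorphism would identify the three-point correlators of $V_{f,g}$ with Gromov-Witten invariants.

- Theorem 5.4 covers very general $g$ and the formal neighborhood of each smooth phase. We do not know whether the B ring stays constant for every nondegenerate $g$.

- The homotopy in Proposition 5.2 exists on any chart, smooth or not. To treat orbifold phases one has to identify the products of twisted sectors and construct the filtration $W$ on them.

- Theorem 8.1 gives a Hermitian form compatible with the $N=2$ algebra, but not a canonical one. We make no claim about its compatibility with the other fields of $V_{f,g}$.
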